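\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Xs}{\mathsf{X}_\diamond}
\newcommand{\Us}{\mathsf{U}_\diamond}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\overline{c}}
\newcommand{\by}{\overline{y}}
\newcommand{\hh}{\hat h}
\newcommand{\heta}{\widehat\eta}
\newcommand{\hW}{\widehat W}
\newcommand{\tU}{\widetilde U}
\newcommand{\dmax}{\bar\delta_\bullet}
\newcommand{\dmin}{\underline{\delta}}
\newcommand{\half}{\tfrac12}

\title{A short proof of bounded regret\\ in dynamic matching models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Units of supply and demand arrive at random to the nodes of a bipartite graph,
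and incur a linear holding cost until they are matched. Bu\v{s}i\'c and Meyn
showed that a MaxWeight policy with a threshold has average cost within a
constant of the optimum, uniformly as the load approaches capacity. We give a
short, self-contained proof of their theorem. The policy is built from a new
explicit function, which in heavy traffic is essentially the sum of squares of
the buffers that ought to be empty. The proof adds two drift inequalities. One
is one-dimensional, and also gives the lower bound. The other follows from the
slack in Hall's condition.
\end{abstract}

\section{Introduction}

We study the average holding cost in a bipartite matching model in discrete
time. One unit of demand and one unit of supply arrive in each time slot, and a
controller decides which compatible pairs to remove. The model goes back to
Caldentey, Kaplan and Weiss \cite{ckw}, and its stability was investigated by
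Bu\v{s}i\'c, Gupta and Mairesse \cite{bgm}.

Suppose that one of the inequalities required for stability holds with a small
slack $\delta$. The optimal cost is then of order $1/\delta$, and is bounded
below by the optimal cost $\heta^*$ of a one-dimensional \emph{workload
relaxation}. Bu\v{s}i\'c and Meyn \cite{bm} introduced the $h$-MaxWeight with
threshold ($h$-MWT) policy, and proved that for a suitable function $h$ its
average cost $\eta$ satisfies
\[
\heta^*\le \eta\le \heta^*+O(1),\qquad\text{uniformly in $\delta$.}
\]
Their result is restated as Theorem~\ref{t:main}, and our purpose is to give a
simpler proof of it.

In \cite{bm}, $h$ is an approximate value function. It is the sum of a function
$\hh$ of the workload and a penalty for excess cost, the latter taken after an
exponential change of variables. Its drift is estimated using randomized
policies that idle at a prescribed rate. These are obtained from strictly
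positive flows on two subgraphs, rerouted along alternating paths in a series
of cases. Three observations make these constructions unnecessary.
\begin{enumerate}
\item[(i)] The function $\hh$ is needed in the analysis, but not in the policy.
If it is taken to be \emph{constant} below the threshold, then the idling
permitted by the policy has no effect on it, and no idling rate has to be
controlled. The same function gives the lower bound.
\item[(ii)] The function $h$ then has only to measure how far the state is from
the cheapest configuration. A modified sum of squares does this, with no
parameters to tune. Its partial derivatives vanish at empty buffers, so no
change of variables is required.
\item[(iii)] All but one of Hall's inequalities have uniform slack. Hence a
small perturbation of the arrival rates that respects the remaining inequality
is automatically the rate vector of a flow. No paths have to be found.
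\end{enumerate}
Our function $h$ differs from the one in \cite{bm}, about which we make no
claim. The argument in \cite{bm} is carried out for sufficiently small
$\delta$. A second, homogeneous function is used here to cover the rest of the
parameter interval.

Several ingredients are borrowed. From \cite{bm} we take the relaxation, the
form of the policy, the differential equation for $\hh$ with its Taylor
estimate, and the plan of adding a penalty to $\hh$. The comparison of
MaxWeight with a policy randomized according to a flow is from \cite{bgm,bm}.
The $h$-MaxWeight policy, and the role of derivatives that vanish at empty
buffers, are due to Meyn \cite{mey09}. Holding the workload in the cheapest
buffers is a standard aim in heavy-traffic control \cite{ak}. Eryilmaz and
Srikant \cite{es} use a separate Lyapunov function for state space collapse,
and obtain its drift by perturbing a rate vector within the capacity region;
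(ii) and (iii) are in that spirit.

Among related results, Gurvich and Ward \cite{gw} prove asymptotic optimality
for finite-horizon holding costs, and Cadas, Doncel and Bu\v{s}i\'c \cite{cdb}
find exactly optimal policies for special graphs. The constant-regret bounds
of \cite{gup,kag} concern matching rewards rather than holding costs.

Section~\ref{s:model} sets up the model and ends with the theorem.
Section~\ref{s:policy} defines $h$ and proves the theorem in three steps, with
three lemmas verified in the Appendix. Section~\ref{s:conc} has closing
remarks. The only outside result used is the fractional form of Hall's theorem.

\section{Bipartite matching model}\label{s:model}

The \emph{matching graph} is a connected bipartite graph with demand classes
$\Dm$, supply classes $\Sp$, and edges $\Ed\subset\Dm\times\Sp$. Each of the
$\ell=|\Dm|+|\Sp|$ classes has a buffer. We write $\one^k$ for the $k$th unit
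vector of $\RR^\ell$, and $u^e=\one^i+\one^j$ for an edge $e=(i,j)$. For
$x\in\RR^\ell$, let $x(B)=\sum_{k\in B}x_k$, let $|x|=\sum_k|x_k|$, and let
$\|x\|$ be the Euclidean norm. For real $r,s$ we write $r\vee s=\max(r,s)$ and
$r^\pm=(\pm r)\vee 0$.

Given $D'\subset\Dm$, let $\Sp(D')$ be its set of neighbors, and define the
vector $\xi^{D'}$ by
\[
\xi^{D'}\cdot x=x(D')-x(\Sp(D')).
\]
Put $\xi^0=\xi^{\Dm}$, and call $x$ \emph{balanced} if
$\xi^0\cdot x=x(\Dm)-x(\Sp)=0$.

\subsection{MDP model}

The state space $\Xs$ consists of the balanced vectors in $\mathbb{Z}_+^\ell$.
The arrivals $A(t)$ are i.i.d., with support
$\{\one^i+\one^j:(i,j)\in\Ar\}$ for a set $\Ar\subset\Dm\times\Sp$. Their mean
is denoted $\alpha$, so that $\alpha_k$ is the probability of an arrival of
class $k$, and $|\alpha|=2$. As in the definition of the model in
\cite[Section~2]{bgm}, which \cite{bm} follows, every class occurs in some pair
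of $\Ar$. Thus $\alpha_k>0$ for all $k$.

Starting from any fixed $Q(0)\in\Xs$, the buffers evolve according to
\[
X(t)=Q(t)+A(t),\qquad Q(t+1)=X(t)-U(t),\qquad U(t)\in\Us(X(t)).
\]
Here $\Us(x)$ is the set of vectors $u\le x$ that are sums of at most
$\bar n_u$ of the $u^e$, repetitions allowed, and $\bar n_u\ge4$ is fixed.
Policies are non-anticipative and may be randomized. The cost is
$c(x)=c\cdot x$, with all $c_k>0$. The average cost of a policy is
\[
\eta=\limsup_{N\to\infty}\frac1N\sum_{t=0}^{N-1}\Ex[c(X(t))],
\]
and $\eta^*$ is its infimum over all policies.

\subsection{Workload}

Fix $D\subset\Dm$, and put $S=\Sp(D)$, $\xi=\xi^D$ and
$\delta=-\xi\cdot\alpha$. The classes fall into four \emph{blocks} $D$, $S$,
$D^c=\Dm\setminus D$ and $S^c=\Sp\setminus S$, which will be non-empty under
our assumptions. We say that $D$ and $S$ \emph{face} each other, and likewise
$D^c$ and $S^c$. For balanced $x$,
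\begin{equation}\label{e:w}
\xi\cdot x=x(D)-x(S)=x(S^c)-x(D^c).
\end{equation}
A match between $D^c$ and $S$ is a \emph{cross-match}, and has
$\xi\cdot u^e=-1$. Every other match has $\xi\cdot u^e=0$. The \emph{workload}
is $W(t)=\xi\cdot X(t)$, and the \emph{idleness} $I(t)=-\xi\cdot U(t)$ is the
number of cross-matches made at time $t$.

Choose a buffer of least cost in each block:
\[
i_+\in D,\qquad j_+\in S^c,\qquad i_-\in D^c,\qquad j_-\in S.
\]
These four buffers are called \emph{cheap}. The \emph{effective cost} is
\[
\bc(w)=\bc_+w^++\bc_-w^-,\qquad\text{where }\ \bc_\pm=c_{i_\pm}+c_{j_\pm}.
\]
By \eqref{e:w} we have $c(x)\ge\bc(\xi\cdot x)$ on $\Xs$, with equality at
$x=w^+(\one^{i_+}+\one^{j_+})+w^-(\one^{i_-}+\one^{j_-})$.

The \emph{workload relaxation} is the controlled random walk
\begin{equation}\label{e:relax}
\hW(t+1)=\hW(t)+\hat I(t)+\xi\cdot A(t+1),\qquad \hW(0)=W(0),
\end{equation}
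with non-anticipative control $\hat I(t)\in[0,\bar n_u]$ and cost function
$\bc$. Let $\heta^*$ be its optimal average cost. Under any matching policy,
$(W,I)$ satisfies \eqref{e:relax}, and therefore
\begin{equation}\label{e:easy}
\heta^*\le\eta^*.
\end{equation}
The increment $\xi\cdot A(t)$ takes values in $\{-1,0,1\}$ and has mean
$-\delta$. Its variance is denoted $\sigma_\Delta^2$. For $\delta>0$, the
diffusion approximations to the optimal threshold and cost \cite{ctcn,bm} are
\begin{equation}\label{e:tau}
\tau^*=\frac{\sigma^2_\Delta}{2\delta}\log\Bigl(1+\frac{\bc_+}{\bc_-}\Bigr),
\qquad \heta^{**}=\bc_-\tau^*.
\end{equation}

\subsection{Randomized policies and network flows}

We use the following form of Hall's theorem, a consequence of the max-flow
min-cut theorem \cite{gale}. \emph{If $\beta\in\RR_+^\ell$ is balanced and
$\xi^{D'}\cdot\beta\le0$ for all $D'\subset\Dm$, then
$\beta=\sum_{e\in\Ed}f_eu^e$ for some numbers $f_e\ge0$.}

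Given $q\in\Xs$, call buffer $k$ \emph{long} if $q_k\ge4$, and \emph{short}
otherwise. Let $\Ed_0(q)$ be the set of edges with both ends short. A vector
$\beta\in\RR_+^\ell$ is a \emph{feasible rate} at $q$ if
\begin{enumerate}
\item[(F1)] $\beta$ is balanced, $|\beta|\le4$, and $\xi^{D'}\cdot\beta\le0$
for all $D'\subset\Dm$;
\item[(F2)] $\beta_k\le\alpha_k$ for every short buffer $k$.
\end{enumerate}

\begin{lemma}\label{t:flow}
Let $\beta$ be a feasible rate at $q$. There is a randomized decision
$\tU\in\Us(q+A(t))$, consisting of at most four matches, such that
\[
\Ex[\tU]=\beta-\sum_{e\in\Ed_0(q)}f_eu^e,
\qquad\text{with $f_e\ge0$ and $\textstyle\sum_e f_e\le2$.}
\]
If $\xi\cdot\beta=0$, then $\tU$ contains no cross-match.
\end{lemma}

\begin{proof}
Write $\beta=\sum_ef_eu^e$ by Hall's theorem, so that
$\sum_ef_e=|\beta|/2\le2$. Matches are made in two ways.
\begin{itemize}
\item Each of the two arriving units, if its class $k$ is short, selects at
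most one edge at $k$, choosing $e$ with probability $f_e/\alpha_k$. This is
possible by (F2). The unit is matched along $e$ if the other end is long.
\item Twice, at most one edge of the graph is selected, choosing $e$ with
probability $f_e/2$. A match is made along $e$ if both ends are long.
\end{itemize}
A long buffer loses at most four units, and a short buffer loses at most the
unit that has just arrived. Hence $\tU\in\Us(q+A(t))$. The mean number of
matches along $e$ is $f_e$ if $e\notin\Ed_0(q)$, and zero otherwise. Finally,
the sum of $f_e$ over the edges between $D^c$ and $S$ is $-\xi\cdot\beta$.
\end{proof}

\subsection{Asymptotic optimality}

Let $h\colon\RR^\ell\to\RR_+$ be differentiable. When $X(t)=x$, the $h$-MWT
policy with threshold $\tau^*$ chooses
\begin{equation}\label{e:mwt}
U(t)\in\operatorname*{arg\,max}\bigl\{u\cdot\nabla h(x)\ :\ u\in\Us(x),\
-\xi\cdot u\le(-\tau^*-\xi\cdot x)^+\bigr\}.
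\end{equation}
Thus cross-matching is allowed only below the threshold, and may not raise the
workload above $-\tau^*$. (The positive part is implicit in \cite{bm}.) Ties
may be broken in any way.

Consider arrival processes $A^\delta$ with means $\alpha^\delta$, indexed by
$\delta\in[0,\dmax]$, where $0<\dmax<1$. The hypotheses are those of
\cite{bm}. There are a set $D\subsetneq\Dm$ and positive constants $\dmin$,
$b$, $p_I$ such that the following hold for all $\delta\in[0,\dmax]$.
\begin{enumerate}
\item[(A1)] $\xi^D\cdot\alpha^\delta=-\delta$, while
$\xi^{D'}\cdot\alpha^\delta\le-\dmin$ for every other non-empty
$D'\subsetneq\Dm$.
\item[(A2)] $\Ex\|A^\delta(t)-A^0(t)\|\le b\delta$.
\item[(A3)] The connected matching graph and the set $\Ar$ are the same for all
$\delta$. Some fixed pair in $D^c\times S$ arrives with probability at least
$p_I$.
\end{enumerate}
The superscript $\delta$ is usually omitted. The blocks are non-empty, since
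$\alpha^0(D)=\alpha^0(S)\ge p_I$ and $\alpha^0(S^c)=\alpha^0(D^c)\ge p_I$.
Also, $\xi\cdot A(t)=-1$ when the pair in (A3) arrives, so that
\begin{equation}\label{e:var}
p_I(1-\dmax)^2\le\sigma_\Delta^2\le1.
\end{equation}
Throughout, $O(1)$ denotes a quantity bounded in absolute value by a constant
that does not depend on $\delta$, the state, the time, the initial condition,
or the tie-breaking rule.

\begin{theorem}[Bu\v{s}i\'c and Meyn \cite{bm}]\label{t:main}
Assume (A1)--(A3). For every $\delta\in(0,\dmax]$ there is a function $h$ for
which the $h$-MWT policy with threshold $\tau^*$ has finite average cost
$\eta$, and
\[
\heta^*\le\eta^*\le\eta\le\heta^*+O(1),\qquad\quad \heta^*=\heta^{**}+O(1).
\]
\end{theorem}

\section{Construction of the $h$-MWT policy}\label{s:policy}

Fix the positive constants
\[
\varepsilon=\tfrac14\min\bigl\{\dmin,\ \min_k\alpha_k^0\bigr\},\qquad
\delta_0=\frac{\varepsilon}{8+b}.
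\]
In heavy traffic we would like three things to hold: only the cheap buffers are
occupied, cheap buffers in facing blocks are not both occupied, and buffer
$j_-$ holds at most $\tau^*$ units. Each failure is charged quadratically. For
$\delta\le\delta_0$, define
\begin{equation}\label{e:h}
h(x)=\half\Bigl[\ \sum_{k\text{ not cheap}}x_k^2
+\mu(x_{i_+},x_{j_-})+\mu(x_{i_-},x_{j_+})
+\bigl((x_{j_-}-\tau^*)^+\bigr)^2\Bigr],
\end{equation}
where $\mu(r,s)=r^2s^2/(r^2+s^2)$, with $\mu(0,0)=0$, is a differentiable
substitute for $\min(r,s)^2$. For $r,s\ge0$, the derivative
$\nu(r,s)=\half\partial_r\mu(r,s)=rs^4/(r^2+s^2)^2$ satisfies
\begin{equation}\label{e:nu}
0\le\nu(r,s)\le\min(r,s),\qquad\quad \nu(r,s)\ge r/4\ \text{ if } r\le s.
\end{equation}
Consequently $0\le\partial_kh(x)\le2x_k$ on $\RR_+^\ell$.

For $\delta>\delta_0$ it is enough to keep the average cost bounded. With
$\gamma=5/\delta_0$, we take
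\begin{equation}\label{e:hbig}
h(x)=\half\|x\|^2+\half\lambda(x)^2,\qquad
\lambda(x)=\bigl(\|x\|+\gamma\,\xi\cdot x\bigr)^+ .
\end{equation}
In this case $\nabla h(x)=(1+\lambda(x)/\|x\|)\,x+\gamma\lambda(x)\xi$ for
$x\ne0$.

In both cases there is a constant $L$, independent of $\delta$, such that
\begin{equation}\label{e:H}
\nabla h\text{ is $L$-Lipschitz},\qquad
u^e\cdot\nabla h(x)\le L\,u^e\cdot x\quad(e\in\Ed,\ x\in\RR_+^\ell).
\end{equation}
Indeed, $\mu$ and the function \eqref{e:hbig} are positively homogeneous of
degree two, with gradients that are locally Lipschitz away from the origin.
The local Lipschitz constant is invariant under scaling and bounded on the unit
sphere, so these gradients are globally Lipschitz. The other terms of
\eqref{e:h} have $1$-Lipschitz gradients. The second property follows from the
expressions above, because $\xi\cdot u^e\le0$ and
$\lambda(x)\le(1+\gamma\sqrt\ell)\|x\|$.

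\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that $\heta^*\ge\heta^{**}-O(1)$ and $\eta\le\heta^{**}+O(1)$. Together
with \eqref{e:easy} and $\eta^*\le\eta$, these bounds give every assertion.
Below, $\Ex_t$ is expectation under the $h$-MWT policy given the history before
the arrival $A(t)$, and we write $q=Q(t)$ and $w=\xi\cdot q$.

\medskip\noindent\textbf{Step 1} \
The workload is handled by a single test function. The next two lemmas are
proved in Appendix~\ref{s:A}.

\begin{lemma}\label{t:hhat}
There is a convex, non-decreasing function $\hh\colon\RR\to\RR_+$ that vanishes
on $(-\infty,-\tau^*]$ and satisfies, for all $w\in\RR$,
\[
\Ex\bigl[\hh(w+\xi\cdot A(t))\bigr]-\hh(w)
=\heta^{**}-\bc\bigl(w\vee(-\tau^*)\bigr)+O(1).
\]
\end{lemma}

\begin{lemma}\label{t:lower}
$\heta^*\ge\heta^{**}-O(1)$.
\end{lemma}

We have $\xi\cdot Q(t+1)=W(t)+I(t)$. By the constraint in \eqref{e:mwt}, either
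$I(t)=0$, or both $W(t)$ and $W(t)+I(t)$ lie in the interval where $\hh$
vanishes. In either case
$\hh(\xi\cdot Q(t+1))=\hh(W(t))=\hh(w+\xi\cdot A(t))$, and so
\begin{equation}\label{e:drift1}
\Ex_t\bigl[\hh(\xi\cdot Q(t+1))\bigr]-\hh(w)
=\heta^{**}-\bc\bigl(w\vee(-\tau^*)\bigr)+O(1).
\end{equation}

\medskip\noindent\textbf{Step 2} \
The drift of $h$ is now reduced to a deterministic problem. Call a feasible
rate $\beta$ \emph{admissible} at $q$ if $\xi\cdot\beta=0$ or
$w\le-\tau^*-5$. Note that $\beta=0$ is always admissible.

Let $\beta$ be admissible, and let $\tU$ be given by Lemma~\ref{t:flow}. Either
$\tU$ contains no cross-match, or it contains at most four and
$W(t)\le w+1\le-\tau^*-4$. Hence $\tU$ satisfies the constraints in
\eqref{e:mwt}, and $U(t)\cdot\nabla h(X(t))\ge\tU\cdot\nabla h(X(t))$. Since
$\nabla h$ is Lipschitz and $A(t)$, $U(t)$, $\tU$ are bounded,
\begin{align*}
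h(Q(t+1))-h(q)&\le(A(t)-U(t))\cdot\nabla h(X(t))+O(1)\\
&\le(A(t)-\tU)\cdot\nabla h(q)+O(1).
\end{align*}
By \eqref{e:H} we have $u^e\cdot\nabla h(q)\le6L$ for $e\in\Ed_0(q)$. Taking
expectations therefore gives
\begin{equation}\label{e:drift2}
\Ex_t[h(Q(t+1))]-h(q)\le(\alpha-\beta)\cdot\nabla h(q)+O(1).
\end{equation}
A good choice of $\beta$ is exhibited in Appendix~\ref{s:B}:

\begin{lemma}\label{t:rate}
There is a constant $\kappa>0$ such that, for each $\delta\in(0,\dmax]$ and
$q\in\Xs$, some rate $\beta$ admissible at $q$ satisfies
\[
\kappa\,(\alpha-\beta)\cdot\nabla h(q)\le
-c(q)+\bc\bigl(w\vee(-\tau^*)\bigr)+O(1).
\]
\end{lemma}

\medskip\noindent\textbf{Step 3} \
Let $V(q)=\hh(\xi\cdot q)+\kappa h(q)$. Add \eqref{e:drift1} to $\kappa$ times
\eqref{e:drift2}, with $\beta$ as in Lemma~\ref{t:rate}. The terms involving
$\bc$ cancel, leaving
\[
\Ex_t[V(Q(t+1))]-V(Q(t))\le-c(Q(t))+\heta^{**}+O(1).
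\]
All expectations are finite, because $Q$ has bounded increments. Summing over
$t<N$ and using $V\ge0$, we obtain
\[
\frac1N\sum_{t=0}^{N-1}\Ex[c(Q(t))]\le\heta^{**}+O(1)+\frac{V(Q(0))}{N}.
\]
As $c(X(t))=c(Q(t))+O(1)$, it follows that $\eta\le\heta^{**}+O(1)$.
\end{proof}

\section{Conclusions}\label{s:conc}

Bounded regret does not require MaxWeight to be driven by an approximate value
function. The threshold controls the workload, and the weights have only to
push the remaining content of the network toward the cheap buffers. The
resulting heavy-traffic policy is simple to specify: apart from the set $D$,
the function \eqref{e:h} depends on the costs and the arrival law only through
the number $\tau^*$ and the location of four buffers.

The proof relies on there being a single nearly tight inequality in Hall's
condition. It does not address models with several.

\appendix
\bigskip
\centerline{\Large\bf Appendix}

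\section{Step 1: Drift for $\hh$}\label{s:A}

\subsection{Proof of Lemma~\ref{t:hhat}}

Let $Z$ be exponentially distributed with mean $m=\sigma_\Delta^2/(2\delta)$,
and consider the classical newsvendor cost $J(w)=\Ex[\bc(w+Z)]$.
Differentiation and integration by parts give, respectively,
\[
J'(w)=(\bc_++\bc_-)e^{-w^-/m}-\bc_-,\qquad\quad J(w)=\bc(w)+mJ'(w).
\]
Thus $J'$ is non-decreasing and vanishes at $-\tau^*$, and the minimum of $J$
is $J(-\tau^*)=\bc(-\tau^*)=\heta^{**}$. Define
\[
\hh(w)=\frac1\delta\int_{-\tau^*}^{w\vee(-\tau^*)}
\bigl(J(s)-\heta^{**}\bigr)\,ds .
\]
On $[-\tau^*,\infty)$ this is the function used in \cite{bm}, up to an additive
constant. It is non-negative, non-decreasing and $C^2$, with
$\hh''=(J')^+/\delta$. In particular $0\le\hh''\le\bc_+/\delta$, and $\hh''$ is
Lipschitz with constant
\[
\frac{\bc_++\bc_-}{m\delta}=\frac{2(\bc_++\bc_-)}{\sigma_\Delta^2},
\]
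which is $O(1)$ by \eqref{e:var}. Since $|\xi\cdot A(t)|\le1$, Taylor's formula
gives
\[
\Ex\bigl[\hh(w+\xi\cdot A(t))\bigr]-\hh(w)
=-\delta\hh'(w)+\half(\sigma_\Delta^2+\delta^2)\hh''(w)+O(1).
\]
The term $\delta^2\hh''(w)$ is $O(1)$. With $s=w\vee(-\tau^*)$, what remains is
\[
-\delta\hh'(w)+m\delta\hh''(w)=\heta^{**}-J(s)+mJ'(s)=\heta^{**}-\bc(s).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{t:lower}}

Since $\hh$ grows faster than $\bc$, we truncate it. Fix $M>0$. Let $g=\hh$ on
$(-\infty,M+1]$, and continue $g$ along its tangent line beyond $M+1$. Then $g$
is convex and non-decreasing, $g'\le\hh'$, and $0\le g\le C(1+\bc)$ for some
$C$ depending on $M$ and $\delta$.

Let $K_0$ bound the $O(1)$ term in Lemma~\ref{t:hhat}. We claim that for all
$w$,
\begin{equation}\label{e:g}
\Ex\bigl[g(w+\xi\cdot A(t))\bigr]-g(w)\ge\heta^{**}-K_0-(1+m/M)\,\bc(w).
\end{equation}
For $w\le M$ this follows from Lemma~\ref{t:hhat}, because
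$\bc(w\vee(-\tau^*))\le\bc(w)$. For $w>M$, convexity shows that the left side
is at least
\[
-\delta g'(w)\ge-\delta\hh'(w)=\heta^{**}-J(w)=\heta^{**}-\bc(w)-m\bc_+,
\]
and $\bc_+\le\bc(w)/M$.

Consider any control for \eqref{e:relax} with finite average cost $\heta$.
Idleness can only increase $g$, so \eqref{e:g} gives
\[
\Ex[g(\hW(t+1))]-\Ex[g(\hW(t))]
\ge\heta^{**}-K_0-(1+m/M)\,\Ex[\bc(\hW(t))].
\]
Because $\heta$ is finite, $\Ex[\bc(\hW(N))]$ is bounded along some sequence
$N\to\infty$, and hence so is $\Ex[g(\hW(N))]$. Averaging over $t<N$ along this
sequence yields $(1+m/M)\heta\ge\heta^{**}-K_0$. Now let $M\to\infty$. \qed

\section{Step 2: Choice of matching rates}\label{s:B}

This section proves Lemma~\ref{t:rate}. Write $y=\nabla h(q)$.

\subsection{The case $\delta\le\delta_0$}

Let $\by=\max_ky_k$. Recall that $0\le y_k\le2q_k$ for all $k$, and that
$y_k=q_k$ if $k$ is not cheap. If $k$ is cheap, then $y_k=\nu(q_k,q_{k'})$,
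where $k'$ is the cheap buffer of the facing block, with the additional term
$(q_{j_-}-\tau^*)^+$ when $k=j_-$. It suffices to prove that
\begin{align}
c(q)-\bc\bigl(w\vee(-\tau^*)\bigr)&\le(2\ell+4)\,|c|\,\by,\label{e:cost}\\
(\alpha-\beta)\cdot y&\le-\varepsilon\by/4+O(1)
\quad\text{for some admissible $\beta$.}\label{e:gain}
\end{align}

\begin{proof}[Proof of \eqref{e:cost}]
Every buffer that is not cheap holds at most $\by$ units. Hence by \eqref{e:w},
both $q_{i_+}-q_{j_-}$ and $q_{j_+}-q_{i_-}$ are within $\ell\by$ of $w$. By
\eqref{e:nu}, $\min(q_{i_+},q_{j_-})$ and $\min(q_{j_+},q_{i_-})$ are at most
$4\by$. Therefore
\[
q_{i_\pm},\ q_{j_\pm}\le w^\pm+(\ell+4)\by,
\qquad\text{and so}\qquad c(q)\le\bc(w)+(\ell+4)|c|\,\by.
\]
Moreover $q_{j_-}\le\tau^*+\by$, which gives $-w\le q(S)\le\tau^*+\ell\by$.
Thus $\bc(w)\le\bc(w\vee(-\tau^*))+\bc_-\ell\by$.
\end{proof}

\begin{proof}[Proof of \eqref{e:gain}]
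If $\by<6\ell+16$, take $\beta=0$. Otherwise, every buffer $n$ with
$y_n\ge\by/2$ is long. Choose $k$ with $y_k=\by$, and let $k^\circ$ be the
cheap buffer in the block of $k$. We select a direction $v$ as follows.
\begin{enumerate}
\item[(a)] If $y_{k^\circ}\le\by/2$, let $v=\one^k-\one^{k^\circ}$.
\item[(b)] If $y_{k^\circ}>\by/2$ and the facing block contains a long buffer
$n$, let $v=\one^{k^\circ}+\one^n$.
\item[(c)] Otherwise $y_{k^\circ}>\by/2\ge3\ell+8$, while the term $\nu$
contributes at most $3$ to $y_{k^\circ}$, by \eqref{e:nu}. This forces
$k^\circ=j_-$ and $q_{j_-}>\tau^*+3\ell+5$. The facing block $D$ has no long
buffer, so $w\le3\ell-q_{j_-}<-\tau^*-5$. Since $q(\Dm)=q(\Sp)>3\ell$, some
buffer $n\in D^c$ is long. Let $v=\one^{j_-}+\one^n$.
\end{enumerate}
In each case $v$ is balanced, $|v|=2$, $v$ is positive only at long buffers,
and $v\cdot y\ge\by/2$. Also, $\xi\cdot v=0$ in (a) and (b), and
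$\xi\cdot v=-1$ in (c). Set
\[
\beta=\alpha-\delta(\one^{i_-}+\one^{j_-})+\varepsilon v .
\]
This vector is balanced and satisfies (F2). By (A2), every entry of $\alpha$ is
at least $4\varepsilon-b\delta\ge\delta+\varepsilon$, so $\beta\ge0$, and
$|\beta|\le2+2\varepsilon\le4$. For non-empty $D'\subsetneq\Dm$ other than $D$,
(A1) gives $\xi^{D'}\cdot\beta\le-\dmin+2\delta+2\varepsilon\le0$. Finally
$\xi\cdot\beta=\varepsilon\,\xi\cdot v$. This is zero except in case (c), where
it is negative and $w<-\tau^*-5$. Hence $\beta$ is admissible. Since
$\delta\le\varepsilon/8$,
\[
(\alpha-\beta)\cdot y=\delta(y_{i_-}+y_{j_-})-\varepsilon\,v\cdot y
\le2\delta\by-\varepsilon\by/2\le-\varepsilon\by/4 .\qedhere
\]
\end{proof}

\subsection{The case $\delta>\delta_0$}

Here $h$ is given by \eqref{e:hbig}, and $\tau^*=O(1)$ by \eqref{e:var}. Since
$\bc\ge0$ and $c(q)\le\|c\|\,\|q\|$, it suffices to find, for $q\ne0$, an
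admissible $\beta$ with
\begin{equation}\label{e:big}
(\alpha-\beta)\cdot y\le-\delta_0\|q\|/\sqrt\ell+O(1).
\end{equation}

If $w>-\tau^*-5$, then $\lambda(q)\ge\|q\|-O(1)$, and we take $\beta=0$. Using
$\|\alpha\|\le2$ and $\gamma\delta\ge5$,
\[
\alpha\cdot y\le2\bigl(\|q\|+\lambda(q)\bigr)-\gamma\delta\lambda(q)
\le2\|q\|-3\lambda(q)\le-\|q\|+O(1).
\]

If $w\le-\tau^*-5$, then every feasible rate is admissible. Obtain $q'$ from
$q$ by emptying the short buffers, and then removing units from the larger side
until balance is restored. Thus $0\le q'\le q$ and $|q-q'|\le6\ell$. The vector
$\beta=\alpha+\delta_0q'/|q|$ is a feasible rate, because $q'$ vanishes at
short buffers and $\xi^{D'}\cdot\alpha\le-\delta_0$ for all non-empty
$D'\subsetneq\Dm$. Euler's identity for homogeneous functions gives
$q\cdot y=2h(q)\ge\|q\|^2$, and \eqref{e:H} gives $\|y\|\le L|q|$. Hence
\[
(\beta-\alpha)\cdot y\ge\delta_0\,\frac{\|q\|^2-6\ell L|q|}{|q|}
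\ge\delta_0\|q\|/\sqrt\ell-O(1).
\]
This establishes \eqref{e:big}. Lemma~\ref{t:rate} follows in both ranges of
$\delta$, with
\[
\kappa=\max\bigl\{4(2\ell+4)|c|/\varepsilon,\ \sqrt\ell\,\|c\|/\delta_0\bigr\}.
\]
\qed

\end{document}
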